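\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{cor}[thm]{\textbf{Corollary}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{A short proof of the vanishing theorem\\ for Rabinowitz Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent=0pt
\parskip=4pt

\begin{abstract}
Cieliebak and Frauenfelder proved that the Rabinowitz Floer homology of a
displaceable exact convex hypersurface is zero. We reprove this by
contracting the Floer complex with one family of equations. The equations
contain a gauge term which removes the Lagrange multiplier from the energy
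identity. We also give short proofs of the estimates needed to define the
homology, and of its computation for unit cotangent bundles of spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Exact convex hypersurfaces. }
Let $(V,\lambda)$ be a {\em complete exact convex symplectic manifold of
bounded topology}. Thus $V$ is connected of dimension $2n$, the form
$\om=d\lambda$ is symplectic, and $V$ is obtained from a compact domain
$V_0$ by attaching an end $\p V_0\times[0,\infty)$ on which $\lambda$ is
$e^r$ times a contact form on $\p V_0$. A closed hypersurface
$\Sigma\subset V$ is {\em exact convex} if
\begin{description}
\item[(i)] it carries a contact form $\alpha$ which differs from
 $\lambda|_\Sigma$ by an exact form;
\item[(ii)] it cuts $V$ into one bounded and one unbounded component.
\end{description}
It is {\em displaceable} if $\phi_1(\Sigma)\cap\Sigma=\emptyset$ for the
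flow $\phi_t$ of some compactly supported Hamiltonian
$F\colon[0,1]\times V\to\R$. The sign convention is
$dF_t=-\om(X_{F_t},\cdot)$.
\medskip

{\bf Floer homology. }
Let $H$ be a {\em defining Hamiltonian}: it is constant near infinity,
$H^{-1}(0)=\Sigma$, and $X_H|_\Sigma$ is the Reeb field $R$ of $\alpha$.
The Rabinowitz action of a loop $v\colon S^1=\R/\Z\to V$ and a multiplier
$\eta\in\R$ is
$$
 \A^H(v,\eta)=\int_0^1v^*\lambda-\eta\int_0^1H(v)\,dt .
$$
Its critical points are the loops in $\Sigma$ with $\p_tv=\eta R(v)$, and
their action is $\eta$. The following three theorems are due to Cieliebak
and Frauenfelder~\cite{CF}. Coefficients are in $\Z_2$, and a smooth family
of Hamiltonians is understood to be constant on $V$ outside a common
compact set.

\begin{thm}\label{well}
The functional $\A^H$ has a well-defined Floer homology $HF(\A^H)$. A smooth
family $H_s$, $s\in[0,1]$, of defining Hamiltonians of exact convex
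hypersurfaces induces a canonical isomorphism
$HF(\A^{H_0})\cong HF(\A^{H_1})$.
\end{thm}

One therefore writes $HF(\Sigma,V)$ for this group. Our main subject is the
vanishing theorem.

\begin{thm}\label{zero}
$HF(\Sigma,V)=0$ for every displaceable exact convex hypersurface $\Sigma$.
\end{thm}

It is applied through the following computation.

\begin{thm}\label{compute}
Assume that $c_1(V)$ vanishes on $\pi_2(V)$ and that $(\Sigma,\ker\alpha)$
is contactomorphic to the standard $S^*S^n$, $n\geq4$. Then
$HF_k(\Sigma,V)$ is $\Z_2$ for
$k\in\{\pm\frac12,\pm(n-\frac12)\}+(2n-2)\Z$ and zero in all other degrees.
\end{thm}
\medskip

{\bf Consequences and earlier work. }
In the next statement $V$ need only be exhausted by compact domains with
convex boundary.

\begin{cor}[\cite{CF}]
If $c_1(V)$ vanishes on $\pi_2(V)$ and $n\geq4$, then no exact convex
hypersurface contactomorphic to $S^*S^n$ is displaceable.
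\end{cor}

\textbf{Proof: }
Otherwise take a domain of the exhaustion containing the region bounded by
the hypersurface and the support of a displacing Hamiltonian. After
attaching a cylindrical end to it, Theorems~\ref{zero} and~\ref{compute}
contradict each other. \hfill$\square$

{\em Remark }(earlier proofs).
The arXiv version of~\cite{CF} finds a perturbation of $\A^H$ without
critical points and then appeals to a homotopy argument. The shortest
detailed proof of Theorem~\ref{zero} known to us is that of Albers and
Frauenfelder~\cite{AF}; see also~\cite[Section 4]{FS}. It confines the
constraint to the first half of the loop and runs $F$ on the second half.
The resulting functional has no critical points, and three things are needed
to compare it with $\A^H$.

(1) One must pass from $H$ to $\chi(t)H$, with $\chi$ supported in
$(0,\frac12)$. Along the usual homotopy the action changes at a rate
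proportional to $\eta$, while $\eta$ is controlled only through the action.
This circularity is broken by continuing in many small steps.

(2) The estimate for $\eta$ must be proved again for the perturbed functional
\cite[Proposition 2.10, Lemma 2.11]{AF}.

(3) One needs the Floer homology of the perturbed functional and a second
invariance theorem \cite[Theorem 2.16]{AF}.

Another route uses the vanishing of symplectic homology for displaceable
domains~\cite{Kang}, but it rests on the comparison of the two theories
in~\cite{CFO}.

{\em Remark }(the present proof).
Our contraction uses none of (1)--(3). We replace the term $\eta H\,dt$ in
Floer's equation by $\eta H\,d\theta$, for a map
$\theta\colon\R\times S^1\to S^1$ which equals $t$ near both ends. Since
$d\theta$ is closed, moving the constraint costs no action. The energy is
then bounded before anything is known about $\eta$, and the estimate for
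$\eta$ is needed only where the equation is unperturbed.

We have not found this use of $d\theta$ in the literature. It is modelled on
the energy identity for vortices~\cite{CGS}, whose relation to $\A^H$ is
explained in~\cite{AFsurvey}. The other ideas are known. Separated time
supports and a lower bound for the gradient under displacement go back to the
published version of~\cite{CF} and to~\cite{AF,CFP}. Switching on $F$ over a
growing interval is a form of Gromov's argument~\cite{Gromov}, used in this
setting in~\cite{AF,CFP}. Our proof of Theorem~\ref{well} follows the
strategy of~\cite{CF}, including its small steps, with shorter estimates.

{\em Remark }(what is assumed).
Like the earlier proofs, we take the general Fredholm, transversality and
gluing theory of Morse-Bott Floer homology as given. Appendix~\ref{app}
states what is used. All the a priori bounds that it requires are proved here.

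\section{The Floer homology and its vanishing}\label{sec:floer}

This section contains the proofs of Theorems~\ref{well} and~\ref{zero}. We
work with the following conventions.
\begin{itemize}
\item Adding a compactly supported exact form to $\lambda$ does not change
 $\A^H$, so we assume $\lambda|_\Sigma=\alpha$.
\item $V_0$ is so large that its interior contains $\Sigma$ and the supports
 of all Hamiltonian vector fields and perturbations.
\item Almost complex structures $J$ are $\om$-compatible and satisfy
 $d(e^r)\circ J=-\lambda$ on the end. They may depend on $t$, on $\eta$
 (as in~\cite{AM}) and on further parameters, with uniform $C^\infty$-bounds
 on $V_0$. The metrics $\om(\cdot,J\cdot)$ are then uniformly equivalent on
 $V_0$, and constants are chosen to work for all of them.
\end{itemize}
On the end, each of our equations reads $\p_sv+J\p_tv=0$, which gives
$\Delta(e^r\circ v)=|\p_sv|^2\geq0$. By the maximum principle, solutions with
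limits in $\Sigma$ stay in $V_0$. So we consider only loops in $V_0$.

For $\chi\colon S^1\to[0,\infty)$ of integral one and $F\colon S^1\times
V\to\R$, put
$$
 \A^H_{\chi,F}(v,\eta)=\int_0^1v^*\lambda-\eta\int_0^1\chi H(v)\,dt
 -\int_0^1F_t(v)\,dt ,
$$
so that $\A^H=\A^H_{1,0}$. With
$\zeta:=\p_tv-\eta\chi X_H(v)-X_{F_t}(v)$, the differential and the
$L^2$-gradient are
$$
 d\A^H_{\chi,F}(\hat v,\hat\eta)=\int_0^1\om(\hat v,\zeta)\,dt
 -\hat\eta\int_0^1\chi H(v)\,dt,\qquad
 \nabla\A^H_{\chi,F}=\Bigl(-J\zeta,\,-\int_0^1\chi H(v)\,dt\Bigr).
$$
We count solutions $w=(v,\eta)$ of $\p_sw=\nabla\A^H(w)$ and of variants in
which a functional $\A_s$ depends on $s$. Solutions are always required to
converge to critical points at both ends. Along a solution we write
$$
 a(s)=\A_s(w(s)),\qquad a_\pm=a(\pm\infty),\qquad
 g(s)=\|\nabla\A_s(w(s))\| .
$$
By Appendix~\ref{app}, two things have to be checked for each family of
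equations.
\begin{description}
\item[(a)] The energy $\int g^2ds$ and $\|\eta\|_\infty$ are bounded in terms
 of $M:=\max|a_\pm|$.
\item[(b)] $a_-\leq a_++\frac12M+\mathrm{const}$.
\end{description}

The contact condition enters the estimates only through the next proposition,
a version of \cite[Proposition 3.1]{CF} (arXiv numbering).

\begin{prop}\label{mainest}
There are $\epsilon>0$ and a $C^1$-ball $\mathcal U$ around $H$, in the space
of functions constant outside $V_0$, such that for all $G\in\mathcal U$
$$
 \|\nabla\A^G(v,\eta)\|\leq\epsilon\quad\Longrightarrow\quad
 |\eta|\leq4|\A^G(v,\eta)|+1 .
$$
\end{prop}

It follows from a quantitative form of conservation of energy, which we will
use once more to exploit displaceability.

\begin{lemma}\label{cons}
Let $G$ be any smooth function constant outside $V_0$. Assume that the flow of
$F$ satisfies $\phi_t=\id$ for all $t\in[0,1]$ with $\chi(t)\neq0$. Then
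$$
 \bigl|G\bigl(\phi_t^{-1}v(t)\bigr)\bigr|\leq
 C\,\|\nabla\A^G_{\chi,F}(v,\eta)\|,\qquad t\in[0,1],
$$
where $C=1+\max_t\|d(G\circ\phi_t^{-1})\|_\infty$.
\end{lemma}

\textbf{Proof: }
Put $G_t=G\circ\phi_t^{-1}$ and $f(t)=G_t(v(t))$. We have
$\p_tG_t=-dG_t(X_{F_t})$. Moreover $G_t=G$ where $\chi\neq0$, so
$\chi\,dG_t(X_G)=0$. Hence
$$
 f'=dG_t(\zeta),\qquad \int_0^1\chi f\,dt=\int_0^1\chi G(v)\,dt .
$$
Now use $|f(t)|\leq\bigl|\int_0^1\chi f\,dt\bigr|+\int_0^1|f'|\,dt$.
\hfill$\square$

\textbf{Proof of Proposition~\ref{mainest}: }
The function $\lambda(X_H)-H$ equals $1$ where $H=0$. By compactness there is
$b>0$ such that
$$
 \lambda(X_G)-G>\tfrac12-b\,|G|\quad\text{on }V_0
$$
for $G=H$, and hence for all $G$ in a $C^1$-ball $\mathcal U$. Write
$g=\|\nabla\A^G(v,\eta)\|$. Lemma~\ref{cons} with $\chi=1$ and $F=0$ gives a
constant $C$, uniform on $\mathcal U$, with
$$
 |\A^G(v,\eta)|
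 =\Bigl|\eta\int_0^1\bigl(\lambda(X_G)-G\bigr)(v)\,dt
   +\int_0^1\lambda(\zeta)\,dt\Bigr|
 \geq|\eta|\bigl(\tfrac12-Cg\bigr)-Cg .
$$
Take $\epsilon=1/(4C)$. \hfill$\square$

One consequence covers all the equations we need. Set $c=4+2/\epsilon$.

\begin{cor}\label{bound}
Let $I\subset\R$ be a finite union of compact intervals. Assume that on each
component of $\R\setminus I$ we have $\A_s=\A^G$ and $\p_sw=\nabla\A^G(w)$
for some $G\in\mathcal U$. Let $D=\int_\R\max(-a',0)\,ds$ be the total loss of
action. Then
$$
 \|\eta\|_\infty\leq1+c\,(M+D)+\int_I|\eta'|\,ds .
$$
\end{cor}

\textbf{Proof: }
We have $|a|\leq M+D$. Outside $I$ we have $a'=g^2$, so
$\int_{\R\setminus I}g^2ds\leq2M+D$. Put $N=4(M+D)+1$.
Proposition~\ref{mainest} shows that $|\eta(-\infty)|\leq N$. It also shows
that $g(s)>\epsilon$ whenever $s\notin I$ and $|\eta(s)|>N$, and at such
times
$$
 |\eta'|\leq g\leq g^2/\epsilon .
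$$
Integrating from the last time, possibly $-\infty$, at which $|\eta|\leq N$,
we find $|\eta(s)|\leq N+(2M+D)/\epsilon+\int_I|\eta'|\,ds$. \hfill$\square$
\medskip

\textbf{Proof of Theorem~\ref{well}: }
Gradient flow lines of $\A^H$ have energy $a_+-a_-$, and
Corollary~\ref{bound} applies with $I=\emptyset$ and $D=0$. So (a) and (b)
hold, and the Floer complex exists whenever $\A^H$ is Morse-Bott.

For invariance put $\delta=1/(4c)$ and consider
$\p_sw=\nabla\A^{H_s}(w)+\nu$, where
$$
 H_s\in\mathcal U,\qquad\int_\R\|\p_sH_s\|_\infty\,ds\leq\delta ,
$$
and $\nu$ is a perturbation with $\|\nu\|\leq1$ which serves for
transversality. Assume that outside a set $I$ of total length at most $4$ the
data are locally independent of $s$ and $\nu=0$. Then
$$
 a'\geq\tfrac12g^2-\tfrac12\|\nu\|^2-|\eta|\,\|\p_sH_s\|_\infty ,
$$
so $D\leq2+\delta\|\eta\|_\infty$. Since $|\eta'|\leq\|H_s\|_\infty+1$,
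Corollary~\ref{bound} gives
$\|\eta\|_\infty\leq C+cM+\frac14\|\eta\|_\infty$ with $C$ independent of the
solution. Thus $\|\eta\|_\infty\leq2C+2cM$, and integrating the inequality
for $a'$ yields
$$
 0\leq\tfrac12\int_\R g^2ds\leq a_+-a_-+2+2\delta C+\tfrac12M .
$$
This is (a) and (b).

Now shrink $\mathcal U$ to $C^0$-diameter at most $\delta/2$. The estimate
covers linear homotopies in $\mathcal U$, concatenations of two of them with a
neck of any length, and the linear interpolation between such a concatenation
without neck and the direct homotopy. Hence continuation maps between
Morse-Bott defining Hamiltonians in $\mathcal U$ exist and, on homology, are
independent of choices and compatible with composition. The constant homotopy
induces the identity, so they are isomorphisms. For constant $H_s$ this gives
independence of the auxiliary data.

Morse-Bott defining Hamiltonians are dense. For arbitrary $H$ we define
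$HF(\A^H)$ as the common homology of those in $\mathcal U$. Finally, cut a
given path into pieces lying in such balls and compose the isomorphisms. The
result is canonical, because any two subdivisions have a common refinement and
any two choices of almost complex structures obey a common bound.
\hfill$\square$
\medskip

\textbf{Proof of Theorem~\ref{zero}: }
Displaceability is an open condition, so we may assume that $\A^H$ is
Morse-Bott. Let $F$ displace $\Sigma$. After reparametrizing time, $F$ is
supported in $(\frac12,1)\times V_0$. Choose $\chi\geq0$ of integral one
supported in $(0,\frac12)$, and a smooth nondecreasing function $\rho$ with
$\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. For a parameter
$\ell\geq0$ define
$$
 \theta(s,t)=t+\rho(\ell-s^2)\int_0^t(\chi(\tau)-1)\,d\tau,\qquad
 \beta(s)=\rho(\ell-1-s^2).
$$
The partial derivatives $\theta_s,\theta_t$ are $1$-periodic in $t$, and
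\begin{itemize}
\item $\theta_s=0$, $\theta_t=1$ and $\beta=0$ where $s^2\geq\ell$;
\item $\theta_t=\chi$ and $\beta=1$ where $s^2\leq\ell-2$;
\item $\beta\,\theta_s=0$ everywhere.
\end{itemize}
Put $\A_s=\A^H_{\theta_t,\,\beta F}$ and $Z=(\eta\,\theta_sX_H(v),0)$. We study
\begin{equation}\label{main}
 \p_sw=\nabla\A_s(w)+Z(w)+\nu .
\end{equation}
Here $\nu=(\nu_1,\nu_2)$ is a generic perturbation with $\|\nu\|\leq1$ which
vanishes for $|s|\geq1$ and for $\ell=0$. Written out, (\ref{main}) is
$$
 \left.\begin{array}{r}
 \p_sv-\eta\theta_sX_H(v)
 +J\bigl(\p_tv-\eta\theta_tX_H(v)-\beta X_{F_t}(v)\bigr)=\nu_1\\[3pt]
 \p_s\eta+\int_0^1\theta_tH(v)\,dt=\nu_2
 \end{array}\right\}
$$
For $\ell=0$, and for every $\ell$ near both ends, this is the gradient
equation of $\A^H$.

\textbf{Step 1: }{\em With $D_0=1+\int_0^1(\max F_t-\min F_t)\,dt$, every
solution satisfies}
\begin{equation}\label{energy}
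 D\leq D_0,\qquad \tfrac12\int_\R g^2ds\leq a_+-a_-+D_0 .
\end{equation}

Since $dH(X_H)=0$ and $\beta\theta_s=0$, we have
$\theta_s\,dH(\zeta)=\theta_s\,\p_t(H\circ v)$. Integration by parts gives
$$
 d\A_s(Z)=\eta\int_0^1\theta_s\,\om(X_H,\zeta)\,dt
 =-\eta\int_0^1\theta_s\,\p_t(H\circ v)\,dt
 =\eta\int_0^1\theta_{st}H(v)\,dt .
$$
On the other hand,
$$
 (\p_s\A_s)(w)=-\eta\int_0^1\theta_{st}H(v)\,dt-\beta'\int_0^1F_t(v)\,dt .
$$
The terms containing $\eta$ cancel, and we are left with
$$
 a'=g^2+\langle\nabla\A_s,\nu\rangle-\beta'\int_0^1F_t(v)\,dt
 \;\geq\;\tfrac12g^2-e ,
$$
where $e=\frac12\|\nu\|^2+\max\bigl(\beta'\int_0^1F_t(v)\,dt,\,0\bigr)$. The
function $\beta$ rises once from $0$ to at most $1$ and falls back once, and
$\min F_t\leq0\leq\max F_t$. Hence $\int_\R e\,ds\leq D_0$, which
proves~(\ref{energy}).

\textbf{Step 2: }{\em The parameter $\ell$ is bounded in terms of $M$.}

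Let $s^2\leq\ell-2$, so that $\A_s=\A^H_{\chi,F}$. Apply Lemma~\ref{cons} at
$t=0$ and $t=1$. For $p=v(s,0)=v(s,1)$ it gives
$$
 |H(p)|+|H(\phi_1^{-1}p)|\leq2C\,g(s).
$$
As $\Sigma\cap\phi_1(\Sigma)=\emptyset$, the left side has a positive minimum
over $p\in V_0$. So $g(s)\geq\gamma$ for a constant $\gamma>0$. If
$\ell\geq2$, then (\ref{energy}) implies
$$
 \gamma^2\sqrt{\ell-2}\leq2M+D_0 .
$$

\textbf{Step 3: }{\em The Floer complex is contractible.}

Apply Corollary~\ref{bound} with $I=\{s^2\leq\ell+1\}$. Since
$|\eta'|\leq\|H\|_\infty+1$, we get
$$
 \|\eta\|_\infty\leq1+c\,(M+D_0)+2\sqrt{\ell+1}\,(\|H\|_\infty+1).
$$
Together with Steps 1 and 2, this proves (a) and (b) for the whole family
$\ell\in[0,\infty)$. Let $K$ count the isolated flow lines with cascades of
this family. Its one-dimensional moduli spaces have no ends at
$\ell=\infty$, by Step 2. Their boundary at $\ell=0$ counts the continuation
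map of the constant homotopy, which is the identity. The remaining ends are
broken flow lines. Therefore
$$
 \id=\p K+K\p ,
$$
and $HF(\Sigma,V)=0$. \hfill$\square$

\section{Computation of indices}\label{sec:index}

It remains to prove Theorem~\ref{compute}. Here all hypersurfaces are simply
connected and $c_1(V)$ vanishes on $\pi_2(V)$. For a critical component $C$,
let $\mu_{CZ}(C)$ be the Robbin-Salamon index~\cite{RS1} of the linearized
Reeb flow on $\xi=\ker\alpha$, trivialized over a capping disk in $\Sigma$.

The following formula is from~\cite{CF}; see \cite[Appendix C]{BO2}
and~\cite{MP} for related computations. We keep the multiplier in the same
block of the Hessian as the directions normal to $\xi$. This avoids correction
terms and treats constant and nonconstant orbits together.

\begin{prop}\label{index}
The space of gradient flow lines, or of solutions of a continuation equation,
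from a Morse-Bott component $C^-$ to a Morse-Bott component $C^+$ has virtual
dimension
$$
 \mu_{CZ}(C^+)-\mu_{CZ}(C^-)+\tfrac12(\dim C^-+\dim C^+).
$$
\end{prop}

\textbf{Proof: }
Use a collar of $\Sigma$ in which $\lambda=e^r\alpha$, and complete the capping
trivializations of $\xi$ by the frame $(\p_r,R)$. By the assumption on $c_1$,
the resulting trivializations of $TV$ extend over the connecting cylinder.

The Hessians $A^\pm$ at the ends are then bounded symmetric perturbations of
$(-J_0\p_t)\oplus0$ on $L^2(S^1,\R^{2n})\oplus\R$. Such operators form an
affine space, so the spectral flow defines a relative Morse index $m(A)$ up to
an additive constant. Put $\sigma(A)=m(A)+\frac12\dim\ker A$. Differences of
$\sigma$ are additive under direct sums, and $\sigma$ is constant along paths
on which $\dim\ker A$ is constant. We quote two results of~\cite{RS2}. First,
the Fredholm index is given by the spectral flow. With exponential weights and
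free limits in $C^\pm$, the virtual dimension is therefore
$$
 m(A^+)+\dim C^+-m(A^-)=\sigma(A^+)-\sigma(A^-)+\tfrac12(\dim C^-+\dim C^+).
$$
Second, for a loop $S$ of symmetric matrices, $\sigma(-J_0\p_t-S)$ is, up to a
constant, the Robbin-Salamon index of the solution of $\Psi'=J_0S\Psi$,
$\Psi(0)=\id$.

In the collar $H=r+O(r^2)$ and $X_r=e^{-r}R$, so $X_H=(1+qr)R+O(r^2)$ for a
function $q$ on $\Sigma$. Without changing the index, deform $J$ so that it
preserves $\xi$ and maps $\p_r$ to $R$. The Hessian at $(v,\eta)$ is then the
direct sum of the operator $-J_0\p_t-S$ of the linearized flow on $\xi$ and of
$$
 B_b(x,y,\hat\eta)=\Bigl(y'-bx-\hat\eta,\;-x',\;-\int_0^1x\,dt\Bigr),
 \qquad b=\eta\,q(v),
$$
where $x,y$ are the components along $\p_r,R$. For {\em every} function $b$,
an element of $\ker B_b$ has $x=0$, hence $y'=\hat\eta$, hence $\hat\eta=0$ and
$y$ constant. So $\dim\ker B_b=1$ for all $b$, and $\sigma(B_b)=\sigma(B_0)$.
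It follows that $\sigma(A^+)-\sigma(A^-)=\mu_{CZ}(C^+)-\mu_{CZ}(C^-)$.
\hfill$\square$

Give a generator of Morse index $i$ on a component $C$ the degree
$\mu_{CZ}(C)+i-\frac12\dim C$. By Proposition~\ref{index}, $\p$ has degree
$-1$ and continuation maps have degree $0$. We finish with the degree count
of~\cite{CF}.

\textbf{Proof of Theorem~\ref{compute}: }
After composing the contactomorphism with $p\mapsto-p$ if necessary, the
contact form of the round unit sphere is $e^f\alpha$ for a function $f$ on
$\Sigma$. The Liouville flow is complete and crosses the separating
hypersurface $\Sigma$ in one direction, so it embeds
$(\Sigma\times\R,e^r\alpha)$ into $V$. Applying Theorem~\ref{well} to the
graphs of $sf$, $s\in[0,1]$, we may assume that $\alpha$ is the round form.

The critical set now consists of copies $C_m$ of $S^*S^n$ of action $2\pi m$,
$m\in\Z$. In a parallel normal frame along a great circle, the linearized flow
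on $\xi$ is given by the Jacobi equation $Y''+Y=0$. Over $C_m$ it thus consists
of $n-1$ planar rotations through the angle $2\pi m$. In this frame the
vertical Lagrangian subbundle of $\xi$ is constant. Since that subbundle
extends over capping disks, the frame is homotopic to a capping
trivialization. Hence $\mu_{CZ}(C_m)=2m(n-1)$. The splitting above also shows
that the Hessian has nullity $2n-1$, so $C_m$ is Morse-Bott.

The sphere bundle $S^*S^n$ has a Morse function with four critical points, of
indices $i\in\{0,n-1,n,2n-1\}$. Its differential vanishes mod $2$ because the
Euler number is even. So the generators $(m,i)$ have degrees
$$
 2m(n-1)+i-n+\tfrac12 ,
$$
and a nonzero coefficient of $\p$ from $(m,i)$ to $(m',i')$ requires $m>m'$
and $i'-i=2(m-m')(n-1)-1$. The right side is $2n-3$ or at least $4n-5$. The
positive values of the left side are $1,n-1,n,2n-1$. For $n\geq4$ these never
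agree, so $\p=0$. The degrees of the generators are distinct and are those
listed in the theorem. \hfill$\square$

\appendix
\section{Flow lines with cascades}\label{app}

We state the general Floer theory used above. References are \cite{Salamon} for
the analysis, \cite[Appendix A]{Fr} and \cite{BO1} for cascades, and
\cite{AM,Fauck} for the Rabinowitz functional. The state of these foundations
is discussed in \cite[Section 2.2]{FS}.

The functional $\A^H$ is Morse-Bott if all closed Reeb orbits are
nondegenerate, which holds after a $C^\infty$-small perturbation. Choose a
Morse function $h$ and a generic metric on the critical manifold. Since the
action of a critical point is $\eta$, each bounded action interval contains
finitely many critical points of $h$. The chain group consists of the formal
$\Z_2$-sums of critical points of $h$ whose actions are bounded above.

A {\em flow line with cascades} from $c_-$ to $c_+$ is a chain of gradient
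segments of $h$ alternating with nonconstant gradient flow lines of $\A^H$,
the latter taken modulo translation. The coefficient of $c_-$ in $\p c_+$
counts the isolated ones. For an $s$-dependent equation one counts chains in
which one distinguished cascade solves that equation. Our $s$-dependent
equations are Cauchy-Riemann equations with smooth zeroth order terms, coupled
to an ordinary differential equation for $\eta$, and are gradient equations
near both ends. We use the following facts about them.

{\bf Transversality. }
The moduli spaces defining $\p$ are regular for generic $J$ depending on
$(t,\eta)$ \cite[Section 4.3]{AM}. An $s$-dependent equation, or a family of
them, becomes regular after adding a generic small term
$\nu=(\nu_1(s,t,v),\nu_2(s))$, which may depend on the parameter and is
supported in a prescribed $s$-interval. Indeed, a cokernel element annihilating
all such terms vanishes on that interval, and hence everywhere by unique
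continuation. No perturbation is needed at a boundary parameter which is
already regular.

{\bf Compactness. }
Consider solutions in $V_0$ of a compact family of equations, or of a family in
which only a neck carrying a gradient equation becomes long. If their
asymptotic actions, energies and multipliers are bounded, then a subsequence
converges to a broken solution. There is no bubbling because $\om$ is exact.

{\bf Gluing. }
Assume regularity and conditions (a), (b) of Section~\ref{sec:floer}. Then
$\p^2=0$, and an $s$-dependent equation defines a chain map $\Phi$. The
constant homotopy gives the identity, and concatenation gives composition on
homology. A family over $[0,1]$ gives $\Phi_0+\Phi_1=\p K+K\p$, where $K$
counts isolated chains with free parameter. For a family over $[0,\infty)$
whose parameter is bounded on solutions in terms of $M$, the same count gives
$\Phi_0=\p K+K\p$.

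The role of (b) is to make these maps well-defined on infinite sums. It implies
that $a_-$ is bounded above when $a_+$ is, and that $a_+$ is bounded below when
$a_-$ is. So the image of a chain is again a chain, and each coefficient of the
image, or of a composition of two maps, is a finite sum.

{\em Remark. }
The arXiv version of~\cite{CF} reads flow lines in the other direction and
completes at the other end. This transposes all matrices, so the identities
above, and the three theorems, hold in that convention as well.

\end{document}
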